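# The centre of a finitely generated strongly verbally closed group is usually a direct factor, but is not always pure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a finitely generated strongly verbally closed group is finitely presented, or residually finite, or not infinitely decomposable. We show that it is the direct product of an abelian group and a group whose centre is a $\mathbb Q$-vector space. In particular, finitely generated nilpotent strongly verbally closed groups are abelian. Some such hypothesis is necessary: every countable abelian group is the centre of a finitely generated perfect strongly verbally closed group, and this centre need not be pure. These results answer questions of Klyachko, Miroshnichenko and Olshanskii and of Denissov and Klyachko.

## 1. Introduction

Let $H$ be a subgroup of a group $G$. It is *verbally closed* in $G$ [MR14] if every equation
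$$w(x,y,\dots)=h,\qquad\text{with $w$ a coefficient-free word and } h\in H,$$
that can be solved in $G$ can also be solved in $H$. If the same holds for all finite systems of equations with coefficients in $H$, then $H$ is *algebraically closed* in $G$. A group is *strongly verbally closed* [Mazh18] if it is algebraically closed in every overgroup in which it is verbally closed. Examples include

- abelian groups [Mazh18],
- free groups [KM18] and nontrivial free products [Mazh19],
- acylindrically hyperbolic groups with no nontrivial finite normal subgroups (see [Bog22]),
- finite simple groups [KMO23] and finite symmetric groups [KK24].

The main known obstructions come from the centre.

**Theorem KMO** [KMO23]. *In a finite strongly verbally closed group, the centre is a direct factor.*

A subgroup is *pure* if each of its elements that has an $m$th root in the ambient group has one in the subgroup. A group is *infinitely decomposable* if, for every $n$, it is a product of $n$ pairwise commuting noncentral subgroups.

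**Theorem DK** [DK24]. *Let $H$ be finitely generated and strongly verbally closed. If $H$ is not infinitely decomposable, or if all its elements of finite order are central, then its centre is pure.*

These papers leave two questions.

**Question 1** [KMO23]. *Can a finitely generated nonabelian nilpotent group be strongly verbally closed?*

**Question 2** [DK24]. *Must the centre of a finitely generated strongly verbally closed group be a direct factor?*

Question 1 was answered negatively for the Heisenberg group [KMO23], and for groups with nonabelian torsion subgroup and certain quotients of the Heisenberg group [D24]. Theorem DK gives nothing for torsion-free nilpotent groups, since their centres are always pure. We settle both questions.

**Main theorem** (a simplified form). *Let $H$ be a finitely generated strongly verbally closed group that is*

- *not infinitely decomposable,*
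- *or finitely presented, or equationally Noetherian,*
- *or residually finite.*

*Then $H=Z_0\times H_0$, where $Z_0$ is a finitely generated abelian group and $Z(H_0)=Z(H)\cap H'$ is torsion-free and divisible. If $H$ is residually finite, then $Z(H_0)$ is trivial.*

Thus, under any of these hypotheses, the centre is pure, and it is a direct factor unless it contains $\mathbb Q$.

**Corollary 1.** *The centre of a finitely generated residually finite (e.g., linear, polycyclic or metabelian) strongly verbally closed group is a direct factor.*

A finitely generated nilpotent group is residually finite, and its commutator subgroup, if nontrivial, meets the centre nontrivially. This answers Question 1.

**Corollary 2.** *A finitely generated nilpotent group is strongly verbally closed if and only if it is abelian.*

It is natural to try to remove the extra hypotheses, or to get rid of $\mathbb Q$. Both are impossible.

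**Sharpness theorem.** *Let $Z$ be a countable abelian group.*

1. *For every odd $q\ge1$, there is a finitely generated perfect strongly verbally closed group $H$ with centre $Z$ in which every central element is a $q$th power. For $q=1$, the group $H/Z$ is torsion-free.*
2. *If $Z$ is torsion-free and divisible, then it is the centre of a finitely generated perfect torsion-free strongly verbally closed group that is not infinitely decomposable.*

So the answer to Question 2 is negative. For $q=3$ and $Z=\mathbb Z_3$, the centre is not even pure. For $q=1$ and $Z=\mathbb Z$, we see that purity cannot be upgraded to splitting in the second case of Theorem DK. Together, the two theorems describe all possible centres.

**Corollary 3.** *The centres of finitely generated strongly verbally closed groups are exactly the countable abelian groups. The centres of those that are not infinitely decomposable are exactly the direct products of a finitely generated abelian group and a countable $\mathbb Q$-vector space.*

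We do not know whether the centre of a finitely *presented* strongly verbally closed group can contain $\mathbb Q$.

The proof of the main theorem develops the method of [KMO23] and [DK24]: the group is embedded diagonally in a direct power, which is then modified using polynomials of low degree. The new step is to adjoin a root to an arbitrary central element and to follow the components of this element. The examples use test words, as do [KM18], [Mazh19] and [Bog22]. We need test words that work in many free products at once and have controlled exponent sums. We obtain them from Brooks's counting quasimorphisms [Bro81], used as in [Tao16] and [CH26].

**Notation.** We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$; the sign $\sim$ denotes conjugacy. The centre of $H$ is $Z(H)$, and its commutator subgroup is $H'$. For an integer $m\ge0$, the subgroup generated by all $m$th powers is $H^m$, so $H^0=1$. For a set $S$, the group of functions $S\to H$ is $H^S$. If $c$ is a group element and $f\in\mathbb Z^S$, then $c^f$ is the function $s\mapsto c^{f(s)}$. The symbol $\langle d\rangle_q$ denotes a cyclic group of order $q$. A group is *equationally Noetherian* if every system of equations over it in finitely many unknowns is equivalent to a finite subsystem.

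## 2. Main theorem

**Main theorem.** *Let $H$ be a strongly verbally closed group that is finitely generated modulo its centre $Z$, and put $D=Z\cap H'$. Assume one of the following:*

a) *$H$ is not infinitely decomposable;*

b) *$H$ is finitely presented, or is finitely generated and equationally Noetherian;*

c) *$H$ is finitely generated and residually finite.*

*Then*
$$Z\cap H'H^m=Z^m\quad\text{for all } m\ge1,\tag{1}$$
*and $D$ is torsion-free; in case c), $D=1$. If $H$ is finitely generated, then $D$ is divisible and $H=Z_0\times H_0$, where $Z_0$ is finitely generated abelian and $Z(H_0)=D$.*

We need three lemmata, which are proved in Section 3. The first two are variants of lemmata from [KMO23] and [DK24], and serve to prove the third.

**Function lemma.** *For any $n,e\ge1$, there are a finite nonempty set $S$ and a subgroup $\Phi\subseteq\mathbb Z^S$ such that*

- *every $f\in\Phi$ takes a value divisible by $e$;*
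- *for each $T\subseteq S$ with $|T|\le n$, some $f_T\in\Phi$ equals $1$ on $T$.*

**Verbal-closedness lemma.** *Let $z$ be a central element of a group $H$, and let $e,S,\Phi$ be as above. Put $\widetilde H=(H\times\langle c\rangle_\infty)/\langle zc^{-e}\rangle$. Then $H$ embeds diagonally as a verbally closed subgroup in*
$$G_1=H^S\cdot\{c^f\mid f\in\Phi\}\subseteq\widetilde H^S$$
*and, if $z^e=1$, also in $G_0=H^S/\{z^f\mid f\in\Phi\}$.*

**Splitting lemma.** *Let $H=\langle h_1,\dots,h_r\rangle Z$ be strongly verbally closed with centre $Z$, and let $w$ be a word with $z=w(h_1,\dots,h_r)\in Z$. Suppose that $m\ge1$, or that $m=0$ and $z$ has finite order. Let $n\ge1$, and let $R$ be a finite set of relations satisfied by $h_1,\dots,h_r$. Then there are a finite set $S$ and tuples $y_s=(y_{1s},\dots,y_{rs})$ in $H$, $s\in S$, such that*

1. *the subgroups $K_s=\langle y_{1s},\dots,y_{rs}\rangle$ commute pairwise, $h_i=\prod_s y_{is}$, and each $y_s$ satisfies $R$;*
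2. *the elements $z_s=w(y_s)$ are central, and their product is $z$;*
3. *for each $T\subseteq S$ with $|T|\le n$, there is $f\in\mathbb Z^S$, equal to $1$ on $T$, with $\prod_s z_s^{f(s)}\in Z^m$.*

**Proof of the theorem.** Properties 2 and 3 imply:

$(*)$ *if $z_s\in Z^m$ for all but at most $n$ indices $s$, then $z\in Z^m$.*

Let $z\in Z\cap H'H^m$, where either $m\ge1$, or $m=0$ and $z$ has finite order. To prove (1) and the torsion-freeness of $D$, we must show that $z\in Z^m$. Choose the $h_i$ and a word $w\in F'F^m$, where $F$ is free of rank $r$, with $z=w(h_1,\dots,h_r)$. In cases b) and c), choose the $h_i$ to generate $H$. Every value of $w$ on central elements lies in $Z^m$.

*Case a).* Take $n$ such that $H$ is not a product of $n$ pairwise commuting noncentral subgroups. Since $H=Z\prod K_s$, fewer than $n$ of the $K_s$ are noncentral. Now $(*)$ applies.

*Case b).* Take $n=1$. Let $R$ be a finite set of defining relations, or a finite system equivalent over $H$ to the system of all relations between the $h_i$. Then $h_i\mapsto y_{is}$ defines an endomorphism $\rho_s$, and $g=\prod_s\rho_s(g)$ for all $g\in H$. Hence
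$$[\rho_t(g),g']=[\rho_t(g),\rho_t(g')]=[g,\rho_t(g')]\qquad(g,g'\in H).$$

- This identity shows that $\rho_t(Z)\subseteq Z$.
- For $s\ne t$, it gives $[\rho_t\rho_s(g),g']=[\rho_s(g),\rho_t(g')]=1$. So $\rho_t\rho_s(H)\subseteq Z$ and $\rho_t(z_s)\in Z^m$.
- Applying $\rho_t$ to property 3 with $T=\{t\}$, we get $\rho_t(z_t)\in Z^m$ as well.

Therefore $z_t=\rho_t(z)=\prod_s\rho_t(z_s)\in Z^m$ for all $t$, and $z\in Z^m$.

*Case c).* First we show that $D=1$. Let $z\in D$, choose $w\in F'$, and let $\varphi\colon H\to P$ be a homomorphism to a finite group. Apply the splitting lemma with $m=|P|$ and $n=2^{|P|}$. The nonabelian subgroups among the $\varphi(K_s)$ are distinct, because they commute pairwise. So the set $T$ of their indices has at most $n$ elements. For $s\notin T$ we have $\varphi(z_s)=1$. Property 3 gives $\varphi(z)\in\varphi(Z^m)=1$, and hence $z=1$.

Now return to $z\in Z\cap H'H^m$. The group $H/Z$ is the direct product of the groups $K_sZ/Z$. Thus the finitely generated abelian group $H/ZH'$ is the direct product of the images of the $K_s$. The number of nontrivial factors is bounded by some $n$ depending only on $H$. If $K_s\subseteq ZH'$, then $z_s\in Z\cap Z^mH'=Z^mD=Z^m$. So $(*)$ applies again.

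*The decomposition.* Let $H$ be finitely generated. By (1), $Z/D$ embeds as a pure subgroup in the finitely generated abelian group $H/H'$. So it is finitely generated and is a direct factor of $H/H'$.

Let $e$ be the exponent of the torsion subgroup of $Z/D$. By (1), for any $m\ge1$, each $d\in D$ equals $u^{em}$ for some $u\in Z$. Then $u^e\in D$, so $D$ is divisible. Therefore $Z=Z_0\times D$ for some $Z_0$. The composition $H\to H/H'\to Z/D\cong Z_0$ is a retraction, and its kernel is the required $H_0$. ∎

**Remark.** The splitting lemma also contains the full form of the main theorem of [DK24]. Suppose that $z=b^m\in Z\setminus Z^m$, and take $h_1=b$ and $w(t)=t_1^m$. By $(*)$, more than $n$ of the elements $y_{1s}$ are noncentral. For such an $s$, property 3 gives $f$ with $f(s)=1$ and $x\in Z$ with $x^m=\prod_t z_t^{f(t)}$. The element $x^{-1}\prod_t y_{1t}^{f(t)}$ has trivial $m$th power and commutes with $b$, but does not centralise $K_s$.

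## 3. Proofs of the three lemmata

**Proof of the function lemma.** For prime powers $e$, such a lemma is deduced in [DK24] from Schanuel's theorem. We use Ramsey's theorem instead, a known device for polynomials modulo composite numbers (cf. [AB01]).

Let $S=\{0,1\}^d\setminus\{0\}$ with $d$ large. Let $\Phi$ consist of the functions given by integer polynomials in $\xi_1,\dots,\xi_d$ of degree at most $n$ with zero constant term. For $t\in T$, choose a coordinate $i(t)$ at which $t$ equals $1$. Then $f_T=1-\prod_{t\in T}(1-\xi_{i(t)})$ lies in $\Phi$ and equals $1$ on $T$.

Every $f\in\Phi$ can be written as $\sum_{1\le|I|\le n}a_I\prod_{i\in I}\xi_i$. If $d$ is large enough in terms of $n$ and $e$, Ramsey's theorem gives a set $J$ of $L=e\cdot n!$ indices such that, for $I\subseteq J$, the residue of $a_I$ modulo $e$ depends only on $|I|$. Modulo $e$, the value of $f$ at the characteristic vector of $J$ is an integer combination of the numbers $\binom Lj=\frac Lj\binom{L-1}{j-1}$ with $1\le j\le n$. All of them are divisible by $e$. ∎

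**Proof of the verbal-closedness lemma.** The group $H$ embeds in $\widetilde H$, the element $c$ is central, and $c^e=z$. So every element of $G_1$ has a coordinate in $H$.

An automorphism of the free group brings a given equation to the form $x^ju(x,y,\dots)=h$, with $u$ in the commutator subgroup. Take a solution in $G_1$, and pass to a coordinate at which the value of $x$ lies in $H$. The other unknowns take values $h'c^i$ with $h'\in H$, and they have zero exponent sums. Deleting the central factors $c^i$ gives a solution in $H$.

If $z^e=1$, then each $z^f$ has a trivial coordinate, so the diagonal embeds in $G_0$. A solution of $w=h$ in $G_0$ lifts to a solution of $w=hz^f$ in $H^S$. A coordinate at which $z^f$ is trivial gives a solution in $H$. ∎

**Proof of the splitting lemma.** If $m\ge1$, put $e=m$ and $G=G_1$. If $m=0$, let $e$ be the order of $z$ and put $G=G_0$. Consider the following finite system in the unknowns $y_{is}$ and $x_T$, where $|T|\le n$:
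$$[y_{is},y_{jt}]=1\ \ (s\ne t),\qquad \prod_s y_{is}=h_i,\qquad y_s\text{ satisfies }R,$$
$$[x_T,h_i]=1,\qquad x_T^m=\prod_s w(y_s)^{f_T(s)}.$$
It has a solution in $G$. Let $y_{is}$ be the function equal to $h_i$ at $s$ and to $1$ elsewhere, and let $x_T=c^{f_T}$ (or $x_T=1$ if $m=0$). Since $H$ is verbally closed in $G$ and strongly verbally closed, there is a solution in $H$.

For this solution, property 1 holds, and it implies $\prod z_s=z$. The element $z_s$ commutes with $K_t$ for $t\ne s$. Being equal to $z\prod_{t\ne s}z_t^{-1}$, it commutes with $K_s$ too, so it is central. Finally, the $x_T$ are central, which gives property 3. ∎

## 4. Sharpness theorem

Call a tuple $(g_1,\dots,g_r)$ in a free product $A*B$ *standard* if

- $A$ and $B$ have no elements of order two,
- $g_i\in A$ for odd $i$, and $g_i\in B$ for even $i$,
- $g_1$ and $g_2$ have infinite order.

**Test-word lemma.** *For each $r\ge2$, there are words $v_1,\dots,v_k$ in $r$ variables with the following property. Let $g$ be a standard $r$-tuple in any free product $A*B$, let $N>24k$, and put*
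$$\Pi=v_1(g)^Nv_2(g)^{2N}\cdots v_k(g)^{kN}.$$
*Then $\Pi$ is not conjugate into $A$ or $B$. Moreover, if*
$$u^Nv_2(t)^{2N}\cdots v_k(t)^{kN}=\Pi$$
*for an element $u$ and an $r$-tuple $t$ in $A*B$, then $t$ is obtained from $g$ by a simultaneous conjugation.*

Both families of examples follow one scheme. We have groups $E_x$, $x\in X$, with central subgroups $C_x$ such that $E_x/C_x=A_x*B_x$. We also have a perfect group $E=\langle g_1,\dots,g_r\rangle\subseteq\prod E_x$. Put $M=E\cap\prod C_x$. We require that

(i) the image of $g=(g_1,\dots,g_r)$ in each $A_x*B_x$ is a standard generating tuple;

(ii) an $r$-tuple in $E$ that is conjugate to $g$ in every $A_x*B_x$ is conjugate to $g$ in $E/M$.

Given an epimorphism $\mu\colon M\to Z$, we put $H=E/\ker\mu$. Nontrivial free products have trivial centre, so $Z(H)=M/\ker\mu=Z$. We write $Z$ additively when convenient.

Consider a system $w_1=\dots=w_l=1$ over $H$ in unknowns $y=(y_1,\dots,y_n)$. Let $h$ be the image of $g$ in $H$. Since $H$ is perfect, we can write $w_j=w_j(h,y)$, where the word $w_j(t,y)$ has zero exponent sum in each $t_i$.

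A *near-solution* is a tuple $y$ in $H$ for which all $w_j(h,y)$ are central. Let $V\subseteq Z^{\oplus l}$ be the set of vectors $(w_1(h,y),\dots,w_l(h,y))$ given by near-solutions. The system is solvable in $H$ exactly when $0\in V$.

**Near-solution lemma.** *Suppose that $H$ is verbally closed in $G$ and that the system is solvable in $G$. Then, for every $\lambda\in\mathbb Z^l$ and every sufficiently large $N$, there is $\xi\in V$ with $N\lambda\cdot\xi=0$, where $\lambda\cdot\xi=\sum\lambda_j\xi_j$.*

These two lemmata, and a third stated below, are proved in Section 5. Our task here is to choose $E$ and $\mu$ so that the conclusion of the near-solution lemma forces $0\in V$.

**Building blocks.** Let $P_1$ and $P_2$ be groups with a common central subgroup $C$ and elements $a_i,b_i,d_i\in P_i$ such that
$$P_i/C=\langle a_i\rangle_\infty*\langle b_i\rangle_\infty*\langle d_i\rangle_q,\qquad q\text{ odd or infinite}.$$
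For $n\ge1$, choose $\kappa_{in}\in P_i$ whose normal form modulo $C$ begins and ends with a positive power of $a_i$. Put $\ell_{in}=b_i^n\kappa_{in}b_i^{-n}$.

In a reduced product of the elements $\ell_{in}^{\pm1}$ with $i$ fixed, each junction either leaves a nontrivial power of $b_i$ or merges two powers of $a_i$ of the same sign. So the $\ell_{in}$ freely generate a free group modulo $C$. We can therefore identify the subgroups $\langle\ell_{i1},\ell_{i2},\dots\rangle\times C$, for $i=1,2$, with a single group $J$, by the identity on $C$ and the relations
$$\ell_{1n}=\ell_{2n}\qquad(n\ge1).\tag{2}$$
Put $\widetilde A=P_1*_JP_2$ and $A=\widetilde A/C$, and let $B$ be a copy of $A$. Our *block* is the group
$$\widetilde A*_C(C\times B).$$
It is a central extension of $A*B$ by $C$. Finite-order elements of an amalgamated product are conjugate into the factors. So $A$ has no elements of order two, and it is torsion-free for $q=1$ and $q=\infty$.

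The first six pairs $(\kappa_{1n},\kappa_{2n})$ are always
$$(a_1,a_2),\ (a_1^2,a_2),\ (a_1b_1a_1,a_2),\ (a_1d_1a_1,a_2),\ (a_1,a_2b_2a_2),\ (a_1,a_2d_2a_2).\tag{3}$$
The corresponding relations (2) kill all $a_i,b_i,d_i$ in the abelianisation. In both examples, these six elements generate $\widetilde A$. Listing them alternately with their copies in $B$, starting with $a_1$, gives a generating 12-tuple $g$ of the block that is standard modulo $C$.

**Proof of assertion 1.** Take
$$P_i=\langle a_i,b_i,d_i\mid[d_i^q,a_i]=[d_i^q,b_i]=1\rangle,\qquad C=\langle c\rangle_\infty,\qquad c=d_1^q=d_2^q.$$
Let $X=\{0,1\}^{\mathbb N}$ be the Cantor set. Enumerate by the integers $n\ge7$ all pairs $(j,f)$, where $j\in\mathbb N$ and $f$ is one of the six generators. For $x=(x_1,x_2,\dots)\in X$, let $E_x$ be the block with
$$(\kappa_{1n},\kappa_{2n})=\begin{cases}(a_1f^{x_j}a_1,\ a_2)&\text{if } f\in\{a_1,b_1,d_1\},\\ (a_1,\ a_2f^{x_j}a_2)&\text{otherwise.}\end{cases}$$
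Let $E\subseteq\prod E_x$ be generated by the twelve elements whose coordinates are the like-named generators of the blocks. The relations coming from (3) do not depend on $x$, so $E$ is perfect. Condition (i) is clear.

For $u\in\prod E_x$ and $U\subseteq X$, let $u_U$ be the element equal to $u$ on $U$ and to $1$ elsewhere. The group $E$ has two key properties.

- *If $u\in E$ and $u(x)=1$, then $u$ is trivial in a neighbourhood of $x$.* Indeed, the equality $u(x)=1$ follows from finitely many defining relations of $E_x$, each of which depends on at most one coordinate of $x$.
- *If $u\in E$ and $U$ is clopen, then $u_U\in E$.* Indeed, the $n$th relation (2) expresses $f^{x_j}$ by a word independent of $x$, and the same is true in $B_x$. So the endomorphism $u\mapsto u_U$ preserves $E$ for $U=\{x\mid x_j=1\}$. The sets $U$ for which it preserves $E$ are closed under complements and finite intersections.

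Thus elements of $E$ can be glued along clopen partitions. It also follows that $M$ consists of the elements $c^f$ with $f\colon X\to\mathbb Z$ locally constant.

To check (ii), let $t$ be conjugate to $g$ in each $A_x*B_x$. For each $x$, there are $u\in E$ and integers $j_i$ such that the equalities $t_i^u=g_ic^{j_i}$ hold at $x$, and hence near $x$. By compactness, finitely many of these elements $u$ glue to a single conjugator.

*Choice of $\mu$.* Let $[\sigma]\subseteq X$ be the set of sequences beginning with the finite word $\sigma$. The element $c$ and the elements $c_{[\sigma1]}$ form a basis of the free abelian group $M$. Take a sequence $z_0,z_1,\dots$ in which every element of $Z$ occurs infinitely often, and put $\mu(c)=0$ and $\mu(c_{[\sigma1]})=z_{|\sigma|}$. Then:

$(**)$ *for every $z\in Z$, every nonempty open set contains a clopen set $U$ with $\mu(c_U)=z$.*

Since $c_U=((d_1)_U)^q$, every central element of $H$ is a $q$th power. For $q=1$, the group $H/Z\subseteq\prod(A_x*B_x)$ is torsion-free.

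*Strong verbal closedness.* Take a system as in the near-solution lemma. A lift $y$ to $E$ of a near-solution gives a locally constant function $f_y\colon X\to\mathbb Z^l$, made of the exponents of $c$ in the elements $w_j(g,y)$. By the lemma, such lifts exist. Fix one of them, $y^{(0)}$, with corresponding vector $\xi^{(0)}\in V$.

Let $\Omega\subseteq\mathbb Z^l$ be the subgroup generated by all vectors $f_y(x)-f_{y^{(0)}}(x)$. Let $\Omega Z\subseteq Z^{\oplus l}$ be the subgroup generated by all $\omega z=(\omega_1z,\dots,\omega_lz)$ with $\omega\in\Omega$ and $z\in Z$. We claim that
$$V=\xi^{(0)}+\Omega Z.\tag{4}$$

The inclusion $\subseteq$ holds because each $f_y-f_{y^{(0)}}$ is locally constant with values in $\Omega$. Conversely, an element of $\Omega Z$ is a finite sum $\sum_i\omega^{(i)}\zeta_i$, where $\zeta_i\in Z$ and $\omega^{(i)}$ is the value of some $f_{y^{(i)}}-f_{y^{(0)}}$ on a nonempty open set $O_i$. Since $X$ has no isolated points, we can shrink the $O_i$ to make them disjoint. By $(**)$, there are clopen sets $U_i\subseteq O_i$ with $\mu(c_{U_i})=\zeta_i$. The tuple equal to $y^{(i)}$ on each $U_i$ and to $y^{(0)}$ elsewhere gives a near-solution with vector $\xi^{(0)}+\sum_i\omega^{(i)}\zeta_i$. This proves (4).

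By the Smith normal form, there are a basis $\lambda^{(1)},\dots,\lambda^{(l)}$ of $\mathbb Z^l$ and integers $m_i\ge0$ such that
$$\Omega Z=\{\xi\mid\lambda^{(i)}\cdot\xi\in m_iZ\text{ for all }i\}.$$
The near-solution lemma and (4) give $N\lambda^{(i)}\cdot\xi^{(0)}\in m_iZ$ for all large $N$. Subtracting these inclusions for two consecutive values of $N$, we get $\lambda^{(i)}\cdot\xi^{(0)}\in m_iZ$. So $\xi^{(0)}\in\Omega Z$, and $0\in V$. ∎

**Proof of assertion 2.** Let $C$ be free abelian with basis $e_7,e_8,\dots$, let $P_i=F(a_i,b_i,d_i)\times C$, and put
$$\kappa_{1n}=(a_1d_1^n)^na_1,\qquad\kappa_{2n}=a_2e_n\qquad(n\ge7).$$
Relations (2) express each $e_n$ in terms of the six generators.

**Commutator lemma.** *For each $L$, only finitely many elements of $C$ are products of $L$ commutators in this group $\widetilde A$.*

Let $X$ be a single point, let $E$ be the block, and let $\mu\colon M=C\to Z$ be any epimorphism. The group $E$ is perfect, and (i) and (ii) are obvious. The group $H$ is torsion-free. It is not infinitely decomposable, because the free product $H/Z=A*B$ is directly indecomposable.

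Take a system as in the near-solution lemma. Let $\eta\colon\mathbb Z^l\to\mathbb Z^n$ send $\lambda$ to the vector of exponent sums of $y_1,\dots,y_n$ in $\prod w_j^{\lambda_j}$, and put $\Lambda=\ker\eta$.

- For $\lambda\in\Lambda$, the word $\prod w_j(t,y)^{\lambda_j}$ is a product of commutators. Since $E$ retracts onto $\widetilde A$, the commutator lemma shows that this word has finitely many values in $C$. So the set $\lambda\cdot V$ is finite.
- Hence the homomorphisms $\lambda\mapsto\lambda\cdot\xi$, with $\xi\in V$, have only finitely many distinct restrictions to $\Lambda$.
- As $Z$ is torsion-free, the near-solution lemma shows that the kernels of these restrictions cover $\Lambda$. The kernel of a nonzero restriction has smaller rank than $\Lambda$, and finitely many subgroups of smaller rank cannot cover $\Lambda$. So some $\xi\in V$ vanishes on $\Lambda$.
- As $Z$ is divisible, there is $\zeta\in Z^{\oplus n}$ with $\lambda\cdot\xi=\eta(\lambda)\cdot\zeta$ for all $\lambda\in\mathbb Z^l$.

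Replacing $y_i$ by $y_i\zeta_i^{-1}$ in a near-solution with vector $\xi$ gives a solution. ∎

## 5. Proofs of the lemmata from Section 4

A real function $\nu$ on a group *has defect at most $\delta$* if $|\nu(gh)-\nu(g)-\nu(h)|\le\delta$ for all $g,h$. In that case its *homogenisation* $\varphi(g)=\lim\nu(g^j)/j$ exists, is conjugation-invariant, and satisfies $\varphi(g^j)=j\varphi(g)$ and $|\varphi-\nu|\le\delta$ (see [Cal09], Section 2.2). Hence $\varphi$ has defect at most $4\delta$.

**Proof of the test-word lemma.** We regard normal forms in $A*B$ as words whose letters are syllables. An element is *elliptic* if it is conjugate into $A$ or $B$. Every other element is conjugate to a cyclically reduced word of even length, which is unique up to a cyclic shift. We call the element *primitive* if this word is not a proper power.

No non-elliptic element is conjugate to its inverse. Otherwise its cyclic word $s_1s_2\dots$ would satisfy $s_i=s_{j-i}^{-1}$ for some $j$ and all $i$. Since the factors alternate, $j$ would be even, and $s_{j/2}$ would have order two.

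Let $\mathcal P$ be a set of representatives of the primitive elements up to conjugation and inversion. In the free abelian group on $\mathcal P$, put $[u]=jp$ if $u\sim p^j$ with $p\in\mathcal P$, and $[u]=0$ if $u$ is elliptic.

*Step 1: counting functions.* For $p\in\mathcal P$, let $\pi$ be the lexicographically least cyclic shift of its cyclic word, for some ordering of the syllables. This is a Lyndon word, so no proper nonempty prefix of $\pi$ is a suffix of $\pi$ ([Lot83], Section 5.1). Thus distinct occurrences of $\pi$ in a word never overlap, and the same holds for $\pi^{-1}$.

Let $\nu(u)$ be the number of occurrences of $\pi$ in $u$ minus the number of occurrences of $\pi^{-1}$. Then $\nu(u^{-1})=-\nu(u)$. If $u_0\alpha u_1$ is a normal form and $\alpha$ has at most one syllable, then $|\nu(u_0\alpha u_1)-\nu(u_0)-\nu(u_1)|\le1$.

Any two elements and their product have normal forms $u_0\alpha u_1$, $u_1^{-1}\beta u_2$ and $u_0\gamma u_2$, where each of $\alpha,\beta,\gamma$ has at most one syllable. So $\nu$ has defect at most $3$, and its homogenisation $\varphi_p$ has defect at most $12$.

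The function $\varphi_p$ vanishes on elliptic elements. On a cyclically reduced non-elliptic word $u$, it counts the signed occurrences of $\pi^{\pm1}$ per period in $\dots uuu\dots$. So it is integer-valued, and $\varphi_p(p)=1$. If $p'\in\mathcal P\setminus\{p\}$ is not longer than $p$, then $\varphi_p(p')=0$: indeed, $\pi^{\pm1}$ has no period shorter than its length and is not a cyclic shift of $p'$.

Extend each $\varphi_p$ linearly from $\mathcal P$, so that $\varphi_p(u)=\varphi_p([u])$. Considering a longest $p$ in the support, we see that *every nonzero integer combination of elements of $\mathcal P$ has a nonzero value under some $\varphi_p$.*

*Step 2: products of powers.* Let $p_1,\dots,p_k$ be primitive, with $p_i\not\sim p_j^{\pm1}$ for $i\ne j$. We may assume that they lie in $\mathcal P$. Let $N>24k$ and $\Pi=p_1^Np_2^{2N}\cdots p_k^{kN}$. For any $u_1,\dots,u_k$, we have
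$$\Bigl|\varphi_p\bigl(u_1^Nu_2^{2N}\cdots u_k^{kN}\bigr)-N\varphi_p\Bigl(\sum_i i[u_i]\Bigr)\Bigr|\le12(k-1).$$
In particular, $\varphi_p(\Pi)\ne0$ for some $p$, so $\Pi$ is not elliptic.

If $u_1^N\cdots u_k^{kN}=\Pi$, then the integers $\varphi_p(\sum i[u_i])$ and $\varphi_p(\sum ip_i)$ differ by less than $1$ for every $p$. Hence $\sum i[u_i]=\sum ip_i$. The right-hand side involves $k$ distinct basis elements, so $\sigma(i)[u_{\sigma(i)}]=ip_i$ for some permutation $\sigma$. Then $\sigma(i)$ divides $i$ for all $i$, and $\sigma$ is the identity. Thus *$u_i\sim p_i$ for all $i$.*

*Step 3: the words.* Let $v_1=t_1^2t_2^2$. The remaining words are

- $t_1t_2$, $\ t_1^{100}t_2$ and $t_1t_2^{100}$;
- for each odd $i\ge3$, three words $u\,t_2^2t_1t_2^j$ with $u=t_i,\ t_i^{100},\ (t_it_1)^{100}$;
- for each even $i\ge4$, three words $u\,t_1^2t_2t_1^j$ with $u=t_i,\ t_i^{100},\ (t_it_2)^{100}$.

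The exponents $j$ are greater than $100$ and are different for different words.

Put $a=g_1$ and $b=g_2$. Up to conjugacy, the values of these words at $g$ are of the following kinds:

- the two-syllable words $a^2b^2$, $ab$, $a^{100}b$, $ab^{100}$, $ab^{j+2}$, $a^{j+2}b$;
- $\alpha b^2ab^j$ with $1\ne\alpha\in A$;
- $\beta a^2ba^j$ with $1\ne\beta\in B$.

All are primitive. They are pairwise non-conjugate, even up to inversion. Indeed, within each kind the displayed exponents distinguish them, and the third kind contains the syllable $b$ while the second contains no syllable $b^{\pm1}$. By Step 2, $\Pi$ is not elliptic, and the equation in the lemma implies $v_i(t)\sim v_i(g)$ for all $i\ge2$.

*Step 4: recovering $t$.* We use two observations.

(α) *If $L\ge99$ and both $u'$ and $u^Lu'$ are conjugate to products of at most four elements of $A\cup B$, then $u$ is elliptic.* Otherwise $|\varphi_p(u)|\ge1$ for some $p$, and $L\le36+36+12$.

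(β) *If $u\ne1$ lies in a factor and $u'$ is elliptic, then, after conjugating both by an element of that factor, either $u'\in A\cup B$, or $uu'$ is cyclically reduced and has at least four syllables.* To see this, write $u'=s^{-1}u''s$ in normal form with $u''\in A\cup B$. Conjugate away the last syllable of $s$ if it lies in the factor containing $u$.

The elements $t_1t_2$, $t_1^{100}t_2$ and $t_1t_2^{100}$ are conjugate to $ab$, $a^{100}b$ and $ab^{100}$, respectively. By (α), $t_1$ and $t_2$ are elliptic, and they are nontrivial because their product is not elliptic. By (β), a simultaneous conjugation puts them in different factors. Then $t_1t_2\sim ab$ gives $\{t_1,t_2\}=\{a,b\}$. Since $b^{100}a\not\sim a^{100}b$, we get $t_1=a$ and $t_2=b$.

Now let $i\ge3$ be odd. By (α) with $u'=b^2ab^j$, both $t_i$ and $t_ia$ are elliptic. So $t_i\in A$ by (β). Finally, comparing cyclic words in $t_ib^2ab^j\sim g_ib^2ab^j$ gives $t_i=g_i$. Even indices are treated symmetrically. ∎

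**Proof of the near-solution lemma.** Since $H$ is perfect, there are words $\tau_i(t)$ with zero exponent sums such that $\tau_i(h)=h_i$. Take the words $v_1,\dots,v_k$ from the test-word lemma for $r+l$ variables $t_1,\dots,t_r,s_1,\dots,s_l$, and let $N>24k$. Let $\varepsilon_i$ and $\delta_j$ be the exponent sums of $t_i$ and $s_j$ in $v_1v_2^2\cdots v_k^k$. Define the words
$$\hat v_i=v_i\bigl(t,w_1(t,y),\dots,w_l(t,y)\bigr),\qquad \sigma=\prod_i\bigl(t_i^{-1}\tau_i(t)\bigr)^{\varepsilon_i}\prod_jw_j(t,y)^{\lambda_j-\delta_j},$$
$$W(t,y)=(\sigma\hat v_1)^N\hat v_2^{2N}\cdots\hat v_k^{kN}.$$
Put $\Pi=\prod_i v_i(h,1,\dots,1)^{iN}\in H$.

The equation $W=\Pi$ is solvable in $G$: take $t=h$, and let $y$ solve the system. Hence it has a solution $(t,y)$ in $H$.

Each $A_x*B_x$ is a quotient of $H$, and the image of $(h,1,\dots,1)$ in it is standard. By the test-word lemma and (ii), all $w_j(t,y)$ are central and $t$ is conjugate to $h$ modulo $Z$. After conjugating $(t,y)$ by a suitable $u\in H$, we therefore have
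$$t_i=h_i\zeta_i\quad(\zeta_i\in Z),\qquad W(t,y)=\Pi^u.$$
Because of the zero exponent sums, $\tau_i(t)=h_i$ and $\xi_j:=w_j(h,y)=w_j(t,y)\in Z$. So $\xi\in V$, and $\sigma=\prod\zeta_i^{-\varepsilon_i}\prod\xi_j^{\lambda_j-\delta_j}$ is central. Collecting the central factors gives
$$\Pi^u=W(t,y)=\Pi\,\sigma^N\prod_i\zeta_i^{N\varepsilon_i}\prod_j\xi_j^{N\delta_j}=\Pi\prod_j\xi_j^{N\lambda_j}.$$

It remains to show that $\Pi$ and $u$ commute. Their images in each $A_x*B_x$ commute, and the image of $\Pi$ is not elliptic. Two commuting elements of a free product lie either in one conjugate of a factor or in one cyclic subgroup ([MKS66], Corollary 4.1.6). So lifts of $\Pi$ and $u$ to $E$ generate, in each $E_x$, a group that is cyclic modulo a central subgroup, and hence abelian. The lifts therefore commute in $E$, and $N\lambda\cdot\xi=0$. ∎

**Proof of the commutator lemma.** Let $\gamma_n(c)$ be the exponent of $e_n$ in $c\in C$. For each $n\ge7$, we construct a function $\Psi$ on $\widetilde A$ that is odd (i.e., $\Psi(u^{-1})=-\Psi(u)$), has defect at most $21$, and equals $n\gamma_n$ on $C$. This suffices. A product $c\in C$ of $L$ commutators then satisfies $n|\gamma_n(c)|\le84L$ for all $n$, which leaves finitely many possibilities.

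For $f\in\langle a_1\rangle*\langle b_1\rangle*\langle d_1\rangle$, let $\nu(f)$ be the number of syllables equal to $d_1^n$ minus the number equal to $d_1^{-n}$. This is one of Rolli's quasimorphisms [Rol09]. It is odd, and it has defect at most $3$ by the decomposition of normal forms used in Step 1. For $f\in F(a_i,b_i,d_i)$ and $c\in C$, put
$$\psi_1(fc)=\nu(f)+n\gamma_n(c)\ \text{ on }P_1,\qquad\psi_2(fc)=n\gamma_n(c)\ \text{ on }P_2.$$
No $d_1$-syllables cancel or merge in a reduced product of the $\ell_{1j}^{\pm1}$. Also, $\psi_1(\ell_{1j})$ and $\psi_2(\ell_{2j})$ both equal $n$ if $j=n$, and both vanish otherwise. So $\psi_1$ and $\psi_2$ restrict to the same homomorphism $\chi\colon J\to\mathbb Z$.

For $u\in P_i$, let $\psi(u)$ be the average of the supremum and the infimum of
$$\{\psi_i(sus')-\chi(ss')\mid s,s'\in J\}.$$
Then $|\psi-\psi_i|\le6$, so $\psi$ has defect at most $21$ on each $P_i$. Moreover, $\psi$ is odd, equals $\chi$ on $J$, and satisfies
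$$\psi(sus')=\chi(s)+\psi(u)+\chi(s')\qquad(s,s'\in J).\tag{5}$$

Put $\Psi=\chi$ on $J$, and $\Psi(u)=\sum\psi(u_j)$ for a reduced form $u=u_1\cdots u_k$ in $P_1*_JP_2$. Two reduced forms of an element differ by moving elements of $J$ between adjacent factors. So, by (5), $\Psi$ is well defined. It is odd and satisfies (5) for all $u\in\widetilde A$.

We bound $\Delta=\Psi(uu')-\Psi(u)-\Psi(u')$ by induction on the length of $u$. If $u$ or $u'$ lies in $J$, then $\Delta=0$. Otherwise, let $\alpha$ be the last factor of $u$ and $\beta$ the first factor of $u'$.

- If $\alpha$ and $\beta$ lie in different groups $P_i$, then $\Delta=0$.
- If they lie in the same $P_i$ and $\alpha\beta\notin J$, then $|\Delta|=|\psi(\alpha\beta)-\psi(\alpha)-\psi(\beta)|\le21$.
- If $\alpha\beta\in J$, then $\psi(\alpha)+\psi(\beta)=\chi(\alpha\beta)$ by (5). So $\Delta$ is unchanged when $(u,u')$ is replaced by $(u\alpha^{-1},\alpha u')$, and induction applies.

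This completes the proof of the lemma and of the sharpness theorem. ∎

## 6. Proof of Corollary 3

The first statement follows from assertion 1 of the sharpness theorem. For the second, the main theorem gives necessity. For sufficiency, by assertion 2 it is enough to show that $Z_0\times H$ is strongly verbally closed whenever $Z_0$ is finitely generated abelian and $H$ is finitely generated, perfect and strongly verbally closed.

Let $Z_0\times H$ be verbally closed in $G$, and let a system over $Z_0\times H$ have a solution $y$ in $G$. We may assume that $G$ is finitely generated. The retracts $Z_0$ and $H$ of $Z_0\times H$ are verbally closed in $G$.

- It follows that $Z_0\cap G'G^m=Z_0^m$ for all $m\ge0$. So $Z_0$ embeds in $G/G'$ as a pure subgroup, hence as a direct factor. This gives a retraction $\pi\colon G\to Z_0$, which kills the perfect group $H$.
- Treat the generators of $Z_0$ as extra unknowns, required to satisfy the defining relations of $Z_0$ and to commute with the generators of $H$. The resulting system over $H$ is solvable in $G$, hence in $H$.
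- We obtain a homomorphism $\theta\colon Z_0\to Z(H)$ and a tuple $y'$ in $H$ that solves the original system with each coefficient $(z,h)$ replaced by $\theta(z)h$.

Thus $(\pi(y),y')$ solves the system whose coefficients are transformed by the automorphism $(z,h)\mapsto(z,\theta(z)h)$ of $Z_0\times H$. Applying the inverse automorphism gives a solution of the original system. ∎
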